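\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{The Child--Langmuir limit in a two-dimensional diode of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip
\textbf{Abstract.} {\small We consider the stationary Vlasov--Poisson system
for electrons emitted into a vacuum diode. In every smooth bounded planar
domain we pass to the limit of cold emission and derive the Child--Langmuir
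condition on the cathode. No symmetry or smallness is assumed, and
trajectories may cross. In particular, a space-charge-limited flow exists for
electrodes of any shape.}

\section{The statement of the problem}\label{sec1}

A heated cathode emits electrons, and an applied voltage draws them to the
anode. The current cannot be increased at will by heating the cathode further,
because the electrons already in the gap repel the new ones. Child \cite{Ch}
and Langmuir \cite{La} computed the limiting current between parallel plates.
They postulated that the electrons start from rest and that the electric field
vanishes on the cathode. The same two postulates are used for curved
electrodes in the design of electron guns \cite{KKW}. In the kinetic
description they should arise in the limit where the thermal energy is small
compared with the applied voltage.

Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary
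$\Gamma=\Gamma_0\cup\Gamma_1$. The cathode $\Gamma_0$ and the anode $\Gamma_1$
are disjoint non-empty unions of components of $\Gamma$, and $\nu$ is the
\textit{inward} unit normal. In dimensionless variables the distribution
function $f$ and the potential $\phi$ satisfy
\begin{align}
v\cdot\nabla_x f+\nabla\phi\cdot\nabla_v f&=0, &&(x,v)\in\Omega\times\R^2,\label{vl}\\
\Delta\phi=\rho&:=\int f\,dv, &&x\in\Omega,\label{po}
\end{align}
with the conditions on the electrodes
\begin{align}
\phi&=0,\qquad f=\lambda_\eps\,\eps^{-3}g(x,v/\eps), &&x\in\Gamma_0,\ v\cdot\nu>0,\label{bc0}\\
\phi&=1,\qquad f=0, &&x\in\Gamma_1,\ v\cdot\nu>0.\label{bc1}
\end{align}
Here $\eps^2$ is the ratio of the thermal energy to the energy gained across
the gap. The cathode supplies the current density $\lambda_\eps j_0$, where
\[
j_0(x)=\int_{w\cdot\nu>0}(w\cdot\nu)\,g(x,w)\,dw .
\]
The limit $\eps\to0$ is called the Child--Langmuir limit.

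For fixed $\eps$, stationary solutions were constructed by Greengard and
Raviart \cite{GR} between parallel plates and by Poupaud \cite{Po} in general
domains. The study of the limit was begun by Degond and Raviart \cite{DR1},
\cite{DR2}. For parallel plates they showed that the limit current is the
smaller of the supplied current and the current of Child and Langmuir.
Cylindrically and spherically symmetric diodes were analysed in \cite{DJPR};
see also the survey \cite{De}. One-dimensional problems with time dependence
or a magnetic field were treated in \cite{AHP}, \cite{BDM}. In these works the
potential depends on \textit{one} space variable. Two-dimensional potentials
have been studied in models where the electrons move along prescribed parallel
lines \cite{RL}, \cite{Di}, and for very narrow emitters \cite{LLC}. We know of
no convergence result for (\ref{vl})--(\ref{bc1}) in a general geometry. There
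$f$ concentrates on the surface $|v|^2=2\phi$, the trajectories form caustics
and foci, and both factors of the product $f\nabla\phi$ can be singular. In
addition, part of the supplied current is reflected in a boundary layer that
has no explicit description.

Here we carry out the limit for all planar domains.

\textbf{Terminology and notations.} We write
$d_i(x)=\mathrm{dist}(x,\Gamma_i)$, and $B_r(x)$ is an open disc. Densities
are identified with measures and extended by zero, so that
$\rho(B)=\int_{B\cap\Omega}\rho\,dx$. The vacuum potential $\phi_0$ is the
harmonic function equal to $0$ on $\Gamma_0$ and to $1$ on $\Gamma_1$. We put
\begin{gather*}
j=\int vf\,dv,\qquad \Pi=\int v\otimes v\,f\,dv,\qquad \tau=\tr\Pi,\qquad
\En=\tfrac12|v|^2-\phi,\\
E=\nabla\phi,\qquad \sigma=\partial_\nu\phi|_\Gamma,\qquad
S(E)=E\otimes E-\tfrac12|E|^2\,\Id .
\end{gather*}
The Maxwell stress $S(E)$ has zero trace, and $\dv S(E)=\rho E$ when $\rho$ is
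bounded.

\textbf{Assumptions on the data.} \textit{The function $g$ is measurable,
$j_0$ does not vanish a.e., and
\begin{equation}\label{data}
0\leqslant g(x,w)\leqslant e^{-|w|^2/2},\qquad
\lambda_\eps\to\lambda\in(0,\infty],\qquad \eps\lambda_\eps\to0 .
\end{equation}}

\begin{remark}
These assumptions include Maxwellian emission and cathodes with non-emitting
parts. The value $\lambda=\infty$ describes an unlimited supply of electrons.
\end{remark}

For $\eps>0$ we work, as in \cite{Po}, with solutions dominated by a function
of the energy.

\begin{definition}\label{def1}
A weak solution of (\ref{vl})--(\ref{bc1}) consists of a potential
$\phi\in\bigcap_{p<\infty}W^{2,p}(\Omega)$, a function $f$ on
$\Omega\times\R^2$ and its trace $f_\Gamma$ on $\Gamma\times\R^2$. We require
(\ref{po})--(\ref{bc1}), the bounds
\begin{equation}\label{maj}
0\leqslant f,\ f_\Gamma\leqslant
\lambda_\eps\eps^{-3}e^{-\En/\eps^2}\,\mathbf{1}_{\{\En\geqslant0\}},
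\end{equation}
and the identity
\begin{equation}\label{green}
\int_\Omega\int f\,(v\cdot\nabla_x\chi+E\cdot\nabla_v\chi)\,dv\,dx
=-\int_\Gamma\int f_\Gamma\,\chi\;v\cdot\nu\,dv\,ds
\end{equation}
for all $\chi\in C^1_c(\overline\Omega\times\R^2)$.
\end{definition}

The limit problem is understood as follows.

\begin{definition}\label{def2}
Let $f\geqslant0$ be a finite measure on $\Omega\times\R^2$ and let
$\phi\in C(\overline\Omega)\cap H^1(\Omega)$. The pair $\{f,\phi\}$ is a
Child--Langmuir flow with supply $\lambda j_0$ if it has the following
properties.

1) $\phi\geqslant0$, $\Delta\phi=\rho$, $\phi|_{\Gamma_0}=0$,
$\phi|_{\Gamma_1}=1$, and $f$ is carried by $\{|v|^2=2\phi\}$.

2) In $\Omega_+=\{x\in\Omega:\phi>0\}$ the potential is locally Lipschitz and
is differentiable $\rho$-a.e., and
\begin{equation}\label{limvl}
\int(v\cdot\nabla_x\chi+\nabla\phi\cdot\nabla_v\chi)\,df=0
\qquad\mbox{for all }\chi\in C^1_c(\Omega_+\times\R^2).
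\end{equation}

3) Charge and momentum are conserved in the whole of $\Omega$:
\[
\dv j=0,\qquad \dv\Pi=\dv S(\nabla\phi).
\]

4) The anode does not emit: $f$ vanishes near each point $(x,v)$ with
$x\in\Gamma_1$, $v\cdot\nu>0$.

5) The potential has a normal derivative $a\in L^\infty(\Gamma_0)$,
$a\geqslant0$, in the sense that
\begin{equation}\label{normal}
\int_\Omega\nabla\phi\cdot\nabla\zeta\,dx+\int_\Omega\zeta\,d\rho
=-\int_{\Gamma_0}a\,\zeta\,ds
\end{equation}
for all $\zeta\in C^1(\overline\Omega)$ vanishing near $\Gamma_1$.

6) For all such $\zeta\geqslant0$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{cl1}
-\int_\Omega\nabla\zeta\cdot dj\leqslant\lambda\int_{\Gamma_0}\zeta j_0\,ds .
\end{equation}
If $\lambda<\infty$, then also
\begin{equation}\label{cl2}
\liminf_{h\to0}\frac1h\int_{\{d_0\leqslant h\}}\zeta\,(v\cdot\nabla d_0)_+\,df
\geqslant\lambda\int_{\{a>0\}}\zeta j_0\,ds .
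\end{equation}
If $\lambda=\infty$, then
\begin{equation}\label{cl3}
a=0\qquad\mbox{a.e. on }\{j_0>0\}.
\end{equation}
\end{definition}

Property 6) is the Child--Langmuir condition. The net current does not exceed
the supply, and wherever the field is non-zero the whole supply is extracted.
For a classical flow that moves away from the cathode it reads
$j\cdot\nu\leqslant\lambda j_0$, $a\,(\lambda j_0-j\cdot\nu)=0$. The
\textit{anode current} is $I=\int\nabla\zeta_*\cdot dj$, where $\zeta_*$ is any
smooth function equal to $0$ near $\Gamma_0$ and to $1$ near $\Gamma_1$.

We prove two theorems.

\begin{theorem}\label{th1}
Under (\ref{data}), the problem (\ref{vl})--(\ref{bc1}) has a weak solution for
every $\eps>0$. Any sequence of weak solutions $\{f_\eps,\phi_\eps\}$ with
$\eps\to0$ has a subsequence such that
\begin{gather*}
\phi_\eps\to\phi\ \mbox{ in }C(\overline\Omega)\cap H^1(\Omega),\qquad
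\partial_\nu\phi_\eps\to a\ \mbox{ in }L^2(\Gamma_0),\\
f_\eps\rightharpoonup f\ \mbox{ weakly-$*$ as measures on }\Omega\times\R^2,
\end{gather*}
where $\{f,\phi\}$ is a Child--Langmuir flow with supply $\lambda j_0$. We have
$f\neq0$ and $\phi\in C^{3/8}(\overline\Omega)$. The anode currents converge to
$I$, and $0\leqslant I\leqslant C(\Omega)$.
\end{theorem}

\begin{theorem}\label{th2}
In every domain as above there is a Child--Langmuir flow with $\lambda=\infty$
and $a=0$ a.e.\ on $\Gamma_0$. Suppose that the anode encloses $\Omega$ and is
star-shaped, that is, $(x-x_*)\cdot\nu\leqslant0$ on $\Gamma_1$ for some $x_*$.
Then the flow can be chosen with
\begin{equation}\label{lower}
I\geqslant\frac1{2\sqrt2\,R_*}\int_{\Gamma_1}|\nabla\phi_0|^2\,|(x-x_*)\cdot\nu|\,ds>0,
\qquad R_*=\max_{\Gamma_1}|x-x_*| .
\end{equation}
\end{theorem}

If the potential and the charge of this flow are multiplied by $V$ and the
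velocities by $\sqrt V$, one obtains a space-charge-limited flow at voltage $V$
with current $IV^{3/2}$. This is the three-halves law.

\begin{remark}
We do not prove uniqueness of the limit. We also do not exclude trapped
particles, or zeros of $\phi$ inside $\Omega$. At such zeros the particles are
at rest, and the equation is expressed by property 3). The proof uses the
dimension two and does not cover three-dimensional diodes.
\end{remark}

The proof of Theorem \ref{th1} has 4 steps.

$1^{st}$ step: section \ref{sec2} collects known facts on potentials, convex
functions and characteristics.

$2^{nd}$ step: in section \ref{sec3} we solve the problem for fixed $\eps$ by a
fixed point argument.

$3^{rd}$ step: in section \ref{sec4} we deduce from the balance of momentum
that $\phi$ is uniformly H\"older continuous. Where $\phi>0$, its square turns
out to be a convex function plus a $C^{1,\alpha}$ function. We also bound the
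charge between two trajectories.

$4^{th}$ step: in section \ref{sec5} we show that the limit charge does not
concentrate on curves in $\Omega_+$. This identifies the product
$f\nabla\phi$. We then find the conditions on the electrodes.

Theorem \ref{th2} is proved in the Appendix.

\section{Auxiliary assertions. Potentials, convex functions and
characteristics}\label{sec2}

Let $N(x)=\frac1{2\pi}\log|x|$. For a vector field $X$ put
\[
k_X(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]

\begin{lemma}\label{lpot}
Let $\mu$ be a signed measure supported in a disc $B$, with
$|\mu|(B_r(x))\leqslant Kr^s$ for all $x,r$ and some $0<s<1$. Then
\begin{equation}\label{morrey}
\|N*\mu\|_{C^s(B)}+\|\nabla N*\mu\|_{L^p(B)}\leqslant C(B,s,p)\,K,\qquad
1\leqslant p<\frac{2-s}{1-s},
\end{equation}
and for $X\in C_c^\infty(\R^2;\R^2)$
\begin{equation}\label{symm}
-\int S(\nabla N*\mu):\nabla X\,dx=\frac1{4\pi}\iint k_X\,d\mu\,d\mu .
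\end{equation}
\end{lemma}

The estimate (\ref{morrey}) follows from a dyadic decomposition of the kernel.
The part of $\nabla N*\mu$ coming from distances of order $r$ is
$O(Kr^{s-1})$ in $L^\infty$ and $O(Kr)$ in $L^1$. The identity (\ref{symm}) is
the symmetrization familiar from the theory of vortex sheets \cite{Sch}. For
smooth $\mu$ both sides equal $\int\mu\,(\nabla N*\mu)\cdot X\,dx$, and the
general case follows by mollification. We also use the standard interior and
boundary estimates for the Poisson equation \cite{GT}.

\begin{lemma}\label{lconv}
Let convex functions $A_n$ converge uniformly to $A$ in a disc.

1) If $A_n\in C^1$, $x_n\to x$ and $A$ is differentiable at $x$, then
$\nabla A_n(x_n)\to\nabla A(x)$.

2) The points where $A$ is not differentiable are covered by countably many
Lipschitz graphs, each taken in its own Cartesian coordinates.
\end{lemma}

For 1) see Theorem 24.5 of \cite{Ro}, and for 2) see \cite{Za}.

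Now let $\{f,\phi\}$ be a weak solution with $\eps$ fixed. By (\ref{maj}),
$\rho$ is bounded, so $E$ is log-Lipschitz in $\overline\Omega$. We extend it
to a bounded log-Lipschitz field on $\R^2$ and denote by $Z_t$ the flow of
$\dot x=v$, $\dot v=E(x)$. The energy $\En$ is constant along trajectories in
$\Omega$. For an incoming point $z=(x,v)$, $x\in\Gamma$, $v\cdot\nu>0$, let
$T(z)\in(0,\infty]$ be the time of its first return to $\Gamma$. Let $D$ be the
set of all points $Z_t(z)$ with $z$ incoming and $0<t<T(z)$.

\begin{lemma}\label{lchar}
1) If the trajectories from a Borel set $W$ remain in $\Omega\times\R^2$
between the times $0$ and $t$, then $Z_t$ carries the measure $f\mathbf 1_W$ to
$f\mathbf 1_{Z_t(W)}$.

2) For every Borel function $\chi\geqslant0$
\begin{equation}\label{repr}
\int_D\chi f\,dx\,dv=\int_\Gamma\int_{v\cdot\nu>0}
\Big(\int_0^{T(z)}\chi(Z_t(z))\,dt\Big)f_\Gamma\;v\cdot\nu\,dv\,ds .
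\end{equation}
\end{lemma}

\proof Multiplying $f$ and $f_\Gamma$ by a cut-off function of $\En$, we may
assume that the velocities are bounded. Let
$m=f_\Gamma\,v\cdot\nu\,dv\,ds$. By (\ref{green}), $f$ is a stationary solution
of the continuity equation for the field $(v,E)$ with source $m$. For a bounded
field with an Osgood modulus of continuity, the Cauchy problem for this
equation has at most one solution among signed measures \cite{AB}. Hence
\[
f=(Z_t)_\#f+\int_0^t(Z_s)_\#m\,ds,\qquad t>0 .
\]
Restriction to $Z_t(W)$ gives 1). Next restrict to the points of $D$ whose
backward trajectory meets $\Gamma$ exactly once during the time $t$, and does
so before the time $t$. On this set only the incoming part of $m$ contributes.
These sets with rational $t$ cover $D$, which gives 2). \qed

\section{Construction of solutions for fixed $\eps$}\label{sec3}

Put
\[
M=2\pi\lambda_\eps/\eps,\qquad \beta=\eps^2M .
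\]
By (\ref{data}), $M\to\infty$ and $\beta\to0$. For radial integrands
$dv=2\pi\,d\En$, so (\ref{maj}) implies
\begin{gather}
0\leqslant\rho\leqslant M\min\{1,e^{\phi/\eps^2}\},\label{rhoM}\\
\tau=2\phi\rho+b,\qquad 0\leqslant b:=2\int\En f\,dv\leqslant2\beta .\label{closure}
\end{gather}
The next lemma is essentially due to Poupaud \cite{Po}. We include a short
proof in our setting.

\begin{lemma}\label{lex}
For every $\eps>0$ the problem (\ref{vl})--(\ref{bc1}) has a weak solution.
\end{lemma}

\proof The set
$\mathcal M=\{\tilde\rho\in L^2(\Omega):0\leqslant\tilde\rho\leqslant M\}$ is
convex, and it is compact and metrizable in the weak topology. For
$\tilde\rho\in\mathcal M$ let $\phi$ solve $\Delta\phi=\tilde\rho$ with the
boundary values $0$ and $1$. Let $\mathcal T(\tilde\rho)$ be the set of
densities $\int f\,dv$ of all pairs $f,f_\Gamma$ that satisfy (\ref{bc0}),
(\ref{bc1}), (\ref{maj}) and (\ref{green}) with this $\phi$. It is a convex
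subset of $\mathcal M$ by (\ref{rhoM}).

If $\tilde\rho_n\rightharpoonup\tilde\rho$, then $\phi_n\to\phi$ in
$C^1(\overline\Omega)$. The majorants in (\ref{maj}) converge a.e.\ and lie
below a fixed Gaussian. Hence admissible pairs for $\phi_n$ have weak-$*$ limit
points, these are admissible for $\phi$, and the densities converge weakly.
Thus $\mathcal T$ has a closed graph.

For smooth $\tilde\rho$, an admissible pair is obtained by transporting the
boundary data along characteristics and putting $f=0$ on those that do not come
from the boundary \cite{Ba}. The bound (\ref{maj}) holds because $\En$ is
conserved and equals $|v|^2/2$ on $\Gamma_0$. By approximation,
$\mathcal T(\tilde\rho)$ is non-empty for all $\tilde\rho\in\mathcal M$. The
Kakutani--Fan--Glicksberg theorem \cite{Gl} gives
$\rho\in\mathcal T(\rho)$. \qed

\section{A priori estimates independent of $\eps$}\label{sec4}

In this section $\{f,\phi\}$ is any weak solution, $\eps$ and $\beta$ are
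small, and the index $\eps$ is omitted. The positive constants $c,C$ do not
depend on $\eps$, $\lambda_\eps$, $g$ or the solution.

\subsection{Bounds for the potential and the charge}

Let $P=\int v\,(v\cdot\nu)f_\Gamma\,dv$. Owing to (\ref{maj}), we may take
$\chi=v\cdot X(x)$ in (\ref{green}) with any Lipschitz field $X$. Since
$\rho E=\dv S(E)$ in $\Omega$ and $E=\sigma\nu$ on $\Gamma$, we obtain the
balance of momentum
\begin{equation}\label{mom}
\int_\Omega(\Pi-S(E)):\nabla X\,dx
=\int_\Gamma\Big(\frac{\sigma^2}2\,\nu-P\Big)\cdot X\,ds .
\end{equation}
This is an identity of Rellich type; see \cite{Bo} for the use of such
identities in kinetic boundary value problems. The choice $\chi=\zeta_*$ shows
that $I=\int_{\Gamma_1}\int|v\cdot\nu|f_\Gamma\,dv\,ds$. On $\Gamma_0$ we have
$|v|^2=2\En$. On $\Gamma_1$ we have $(|v|-\sqrt2)|v|\leqslant2\En$ when
$\En\geqslant0$. Therefore, as in (\ref{closure}),
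\begin{equation}\label{P}
|P|\leqslant2\beta\ \mbox{ on }\Gamma_0,\qquad
\int_{\Gamma_1}|P|\,ds\leqslant\sqrt2\,I+C\beta .
\end{equation}

\begin{lemma}\label{lbasic}
We have
\begin{gather}
-C\sqrt\beta\,d_0\leqslant\phi\leqslant\phi_0\leqslant\min\{1,Cd_0\},\label{barrier}\\
I+\int_\Omega(\rho+\tau+|E|^2)\,dx+\int_\Gamma\sigma^2\,ds\leqslant C .\label{energy}
\end{gather}
In particular, $-C\sqrt\beta\leqslant\sigma\leqslant C_0$ on $\Gamma_0$, where
$C_0=C_0(\Omega)$.
\end{lemma}

\proof The upper bound holds because $\phi$ is subharmonic. For the lower bound
we use a barrier of Gouy--Chapman form. Let $-\Delta q=1$ in $\Omega$ and $q=0$
on $\Gamma$. By Hopf's lemma, $c_0=\min(|\nabla q|^2+q)>0$. Put
$\ell^2=2c_0\eps^2/M$ and $u=-2\eps^2\log(1+q/\ell)$. Then
\[
\Delta u=2\eps^2\,\frac{|\nabla q|^2+q+\ell}{(\ell+q)^2}\geqslant Me^{u/\eps^2}.
\]
By (\ref{rhoM}), $u-\phi$ is subharmonic where it is positive, and it is
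non-positive on $\Gamma$. Hence
$\phi\geqslant u\geqslant-\sqrt{2\beta/c_0}\;q$, which proves (\ref{barrier}).

Since $|\phi|\leqslant1$, the charge $\rho=\Delta\phi$ of each compact subset
of $\Omega$ is bounded. Also
$|j|\leqslant\rho+\tau\leqslant3\rho+2\beta$, so
$I=\int j\cdot\nabla\zeta_*\,dx\leqslant C$. Green's formula and
(\ref{closure}) give
\[
\int_\Omega\rho\,dx=-\int_\Gamma\sigma\,ds,\qquad
\int_\Omega\Big(|E|^2+\frac{\tau-b}2\Big)dx=-\int_{\Gamma_1}\sigma\,ds .
\]
Take in (\ref{mom}) a smooth field with $X=\nu$ on $\Gamma$. With (\ref{P})
this yields $\|\sigma\|^2_{L^2(\Gamma)}\leqslant C+C\|\sigma\|_{L^2(\Gamma)}$,
and (\ref{energy}) follows. \qed

\subsection{H\"older continuity of the potential}

We now use convex multipliers, as in the Morawetz estimates for kinetic
equations \cite{Pe}.

\begin{lemma}\label{lhold}
For all $x_0\in\overline\Omega$ and $0<r\leqslant1$
\begin{equation}\label{growth}
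\tau(B_r(x_0))+\rho(B_r(x_0))^2\leqslant Cr^{3/4}.
\end{equation}
Moreover, $\|\phi\|_{C^{3/8}(\overline\Omega)}\leqslant C$.
\end{lemma}

\proof Extend $\phi$ to $\R^2$ by its constant boundary values. Then
$\Delta\phi=\mu:=\rho+\sigma\,ds$ and $E=\nabla N*\mu$. Put
\[
w(x)=(r^2+|x-x_0|^2)^{1/2},\qquad X=\nabla(w^{5/4}).
\]
The eigenvalues of $\nabla X$ lie between $\frac5{16}w^{-3/4}$ and
$\frac54w^{-3/4}$. The number $k_X(x,y)$ is the mean of $e\cdot\nabla X\,e$
over the segment $[x,y]$, where $e$ is its direction. Consequently
\begin{equation}\label{kernel}
c\,k\leqslant k_X\leqslant C\,k,\qquad
k(x,y):=W^{-3/4},\quad W=\max\{w(x),w(y)\}.
\end{equation}
The lower bound holds because $w$ is convex. For the upper bound, if
$|x-y|\leqslant W/2$, then $w\geqslant W/2$ on the segment. Otherwise we use
that the mean of $|\cdot-x_0|^{-3/4}$ over the segment is at most
$C|x-y|^{-3/4}$.

The form $\langle\mu_1,\mu_2\rangle=\iint k\,d\mu_1d\mu_2$ is positive
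semidefinite, since
\[
k(x,y)=\int_0^\infty\mathbf 1_{\{w(x)^{-3/4}>t\}}\mathbf 1_{\{w(y)^{-3/4}>t\}}\,dt .
\]
By (\ref{energy}),
\[
\langle|\sigma|,|\sigma|\rangle\leqslant\Big(\int_\Gamma w^{-3/8}|\sigma|\,ds\Big)^2
\leqslant C\int_\Gamma w^{-3/4}\,ds\leqslant C .
\]
The right side of (\ref{mom}) is bounded. We apply (\ref{symm}), cutting $X$
off far from $\Omega$. Then (\ref{kernel}) and the Cauchy--Schwarz inequality
give
\[
\int_\Omega w^{-3/4}\tau\,dx+\langle\rho,\rho\rangle
\leqslant C+C\langle\rho,\rho\rangle^{1/2}.
\]
So the left side is bounded, and (\ref{growth}) follows. Together with
(\ref{energy}) this gives $|\mu|(B_r)\leqslant Cr^{3/8}$, and Lemma \ref{lpot}
gives the H\"older estimate. \qed

For rescaled solutions we shall need a local version. We call $(\phi,\rho,\Pi)$
a \textit{$K$-triple} in an open set $U$ if $\rho\geqslant0$ and the symmetric
matrix $\Pi\geqslant0$ are locally bounded, and
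\begin{equation}\label{triple}
\Delta\phi=\rho,\qquad \dv\Pi=\rho\nabla\phi,\qquad
\tau:=\tr\Pi=2\phi\rho+b,\qquad |\phi|,\ |b|\leqslant K .
\end{equation}
Our solutions are $1$-triples in $\Omega$.

\begin{lemma}\label{lloc}
For a $K$-triple in $U$, the estimate (\ref{growth}) for small $r$ and the
$C^{3/8}$ estimate hold on each compact $U'\subset U$, with constants depending
only on $K,U,U'$.
\end{lemma}

\proof By covering and dilation we may suppose that $U=B_4(0)$ and
$x_0\in B_1(0)$. Then $\rho(B_3)+\tau(B_3)\leqslant C$. Write
$\phi=N*(\rho\mathbf 1_{B_3})+H$. The function $H$ is harmonic in $B_3$ and
bounded in $L^1(B_3)$, so $|\nabla H|\leqslant C$ in $B_{5/2}$. Take
$\zeta\in C_c^\infty(B_{5/2})$ equal to $1$ in $B_2$, and test the second
equation of (\ref{triple}) with $Y=\zeta X$, where $X$ is as above:
\[
\int\Pi:\nabla Y\,dx+\frac1{4\pi}\iint_{B_3\times B_3}k_Y\,d\rho\,d\rho
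=-\int\rho\,\nabla H\cdot Y\,dx\leqslant C .
\]
The Lipschitz constant of $Y-X$ in $B_3$ is bounded. So $Y$ can be replaced by
$X$ on the left, the integrals being taken over $B_3$. Now (\ref{kernel}) gives
(\ref{growth}), and Lemma \ref{lpot} gives the H\"older estimate. \qed

\subsection{Estimates of the field and of the charge between trajectories}

The main estimate combines the Airy stress function of plane elasticity with
the relation $\tau=2\phi\rho+b$.

\begin{lemma}\label{lairy}
Let $(\phi,\rho,\Pi)$ be a $K$-triple in $B_1(0)$ with
$\phi\geqslant\delta>0$. Suppose that for some $\eta\in(0,1]$ and all $x,r$
\[
\mathop{\mathrm{osc}}\phi\leqslant K\eta,\qquad |b|\leqslant K\eta,\qquad
\rho(B_1\cap B_r(x))\leqslant K\eta\,r^{3/4}.
\]
Then $|\nabla\phi|\leqslant C\eta$ in $B_{1/8}$, where $C=C(K,\delta)$. In this
disc $\phi^2$ is the sum of a convex function and a function whose
$C^{1,1/9}$ norm is at most $C$.
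\end{lemma}

\proof Apply Lemma \ref{lpot} with $s=3/4$ to $\rho\mathbf 1_{B_1}$. The
harmonic function $\phi-N*(\rho\mathbf 1_{B_1})$ has oscillation at most
$C\eta$. Hence
\begin{equation}\label{E92}
\|E\|_{L^{9/2}(B_{1/2})}\leqslant C\eta .
\end{equation}
The symmetric matrix $T=\Pi-S(E)$ is divergence free. So there is
$A\in W^{2,\infty}(B_{1/2})$ with $\partial_{22}A=T_{11}$,
$\partial_{11}A=T_{22}$ and $\partial_{12}A=-T_{12}$. This means that
$D^2A=(\tau\,\Id-\Pi)+S(E)$. The matrix in brackets is non-negative, and
therefore
\begin{equation}\label{airy}
\Delta A=\tau,\qquad D^2A\geqslant-\tfrac12|E|^2\,\Id .
\end{equation}
We have $\|D^2A\|_{L^1(B_{1/2})}\leqslant C\eta$. After subtracting an affine
function, $\|A\|_{L^1(B_{1/2})}\leqslant C\eta$.

Put $\psi=\phi^2-\phi(0)^2-A$. The density cancels in its Laplacian:
\[
\Delta\psi=2\phi\rho+2|E|^2-\tau=2|E|^2-b .
\]
By (\ref{E92}) and the interior $W^{2,9/4}$ estimate,
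$\|\psi\|_{C^{1,1/9}(B_{1/4})}\leqslant C\eta$. It follows that
$|A|\leqslant C\eta$ in $B_{1/4}$. For $x,y\in B_{1/8}$, Taylor's formula and
(\ref{airy}) give
\[
\nabla A(x)\cdot y\leqslant A(x+y)-A(x)+\int_0^1|E(x+ty)|^2\,dt .
\]
We integrate over the half of $B_{1/8}$ where $\nabla A(x)\cdot y>0$ and use
H\"older's inequality:
\[
|\nabla A(x)|\leqslant C\eta+C\|E\|^2_{L^{9/2}(B_{1/2})}\int_0^1t^{-8/9}\,dt
\leqslant C\eta .
\]
Thus $2\phi|E|=|\nabla A+\nabla\psi|\leqslant C\eta$ in $B_{1/8}$. By
(\ref{airy}), the function $A+C|x|^2$ is convex there. \qed

\begin{lemma}\label{lcomp}
Let $(\phi_n,\rho_n,\Pi_n)$ be $K$-triples in $U$, and let $\phi_n\to\phi$ in
the sense of distributions. Then the convergence is locally uniform, and in
$U_+=\{\phi>0\}$ the following holds.

1) On each compact set the fields $\nabla\phi_n$ are uniformly bounded for
large $n$.

2) $\phi$ is differentiable outside countably many Lipschitz graphs.

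3) If $\phi$ is differentiable at $x$ and $x_n\to x$, then
$\nabla\phi_n(x_n)\to\nabla\phi(x)$.
\end{lemma}

\proof Uniform convergence follows from Lemma \ref{lloc}. In a small disc
$B_R(x)$ with closure in $U_+$ we have $\phi_n\geqslant\delta>0$ for large $n$.
So $\rho_n\leqslant(\tau_n+K)/(2\delta)$ and
$\rho_n(B_r)\leqslant Cr^{3/4}$ there. The functions
\begin{equation}\label{dil}
\phi_n(x+R\,\cdot),\qquad R^2\rho_n(x+R\,\cdot),\qquad R^2\Pi_n(x+R\,\cdot)
\end{equation}
satisfy the conditions of Lemma \ref{lairy} with $\eta=1$ and a larger $K$.
This gives 1). Every subsequence has a further one along which the
$C^{1,1/9}$ parts of $\phi_n^2$ converge in $C^1$ and the convex parts converge
uniformly. Lemma \ref{lconv} then gives 2) and 3). \qed

The same argument bounds the field near the anode. If $R=d_1(x)$ is small, then
$\phi\geqslant1/2$ in $B_R(x)$ by Lemma \ref{lhold}, and so $\rho\leqslant\tau$
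there. By that lemma again, the triple rescaled as in (\ref{dil}) satisfies the
conditions of Lemma \ref{lairy} with $\eta=R^{3/8}$. Hence
\begin{equation}\label{anodeE}
|E|\leqslant C\,d_1^{-5/8}\qquad\mbox{in a fixed neighbourhood of }\Gamma_1 .
\end{equation}

The last estimate is the Gauss--Bonnet formula for the Jacobi metric
$2\phi\,|dx|^2$, with an error due to the thermal energy.

\begin{lemma}\label{lgb}
Let $\phi\geqslant\delta>0$ and $|E|\leqslant K$ in a disc $B\subset\Omega$.
Let two arcs of trajectories in $B$, with energies in $[0,\eps]$, be graphs of
functions $y_1,y_2$ over $[-r,r]$ with $|y_i'|\leqslant K$. Then the region $G$
between them satisfies
\[
\rho(G)\leqslant C(K,\delta,\Omega)\big(\|y_1-y_2\|_{C^1[-r,r]}+\eps\big).
\]
\end{lemma}

\proof Put $u=\frac12\log\phi$ and $\theta_i=\arctan y_i'$. For either
direction of motion, the normal component of Newton's law reads
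\[
\theta_i'=\frac{E_2-y_i'E_1}{2(\phi+\En_i)}=\partial_2u-y_i'\,\partial_1u+O(\eps).
\]
So, up to $O(\eps)$, the derivative $\theta_i'$ is the upward flux of
$\nabla u$ through the graph per unit of abscissa. Also
\[
\Delta u=\frac\rho{2\phi}-\frac{|E|^2}{2\phi^2}\geqslant\frac\rho2-C .
\]
Let $(s_1,s_2)$ be a component of $\{y_1>y_2\}\cap(-r,r)$, and let $G'$ be the
corresponding part of $G$. The divergence theorem gives
\[
\tfrac12\rho(G')\leqslant C|G'|+C\eps(s_2-s_1)
+(\theta_1-\theta_2)\Big|_{s_1}^{s_2}+C\sum_{k=1,2}(y_1-y_2)(s_k).
\]
If $s_1>-r$, then $y_1=y_2$ and $\theta_1\geqslant\theta_2$ at $s_1$. If
$s_2<r$, then $y_1=y_2$ and $\theta_1\leqslant\theta_2$ at $s_2$. So only the
end points $\pm r$ can make a positive contribution to the last two terms. We
sum over all components and treat $\{y_2>y_1\}$ in the same way. \qed

\section{Limit transition}\label{sec5}

We restore the index $\eps$. By Lemmas \ref{lbasic} and \ref{lhold}, along a
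subsequence $\phi_\eps\to\phi$ uniformly, where
$0\leqslant\phi\in C^{3/8}(\overline\Omega)$. The convergence holds in
$H^1(\Omega)$ as well, because
\[
\int_\Omega|\nabla(\phi_\eps-\phi_{\eps'})|^2dx
=-\int_\Omega(\phi_\eps-\phi_{\eps'})(\rho_\eps-\rho_{\eps'})\,dx\to0 .
\]
By (\ref{closure}), $\iint\En_\eps f_\eps\leqslant C\beta\to0$. Moreover
$|v|^2\leqslant4\En_\eps$ for $|v|\geqslant2$. So we may assume that $f_\eps$
converges weakly on $\overline\Omega\times\R^2$, together with its moments up
to order two, to a measure carried by $\{|v|^2=2\phi\}$. Let $f$ be the
restriction of this measure to $\Omega\times\R^2$. Properties 1) and 3) of
Definition \ref{def2} follow, and $I_\eps\to I\in[0,C]$.

We turn to the Vlasov equation.

\begin{lemma}\label{lcurve}
$\rho(\Lambda\cap\Omega_+)=0$ for every Lipschitz graph $\Lambda$.
\end{lemma}

\proof Let $\Lambda$ be the graph of a function $l$ with Lipschitz constant
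$L$. Suppose that $\rho(\Lambda\cap B_R)>0$, where the concentric disc
$B_{3R}$ has its closure in $\Omega_+$. By Lemma \ref{lcomp}, for small $\eps$
we have $\phi_\eps\geqslant\delta>0$ and $|E_\eps|\leqslant K$ in $B_{3R}$. By
(\ref{maj}), the particles with $\En_\eps>\eps$ have total charge at most
$CMe^{-1/\eps}$, which tends to zero. The speeds of the other particles in
$B_{3R}$ lie in $[\sqrt{2\delta},2]$.

A) \textit{Measures on paths.} Let $t_0<R/2$. Let
$\mathcal K\subset C^1([-t_0,t_0];\R^2)$ be the compact set of paths $\gamma$
with
\[
\gamma(0)\in\overline{B_{2R}},\qquad
\sqrt{2\delta}\leqslant|\dot\gamma|\leqslant2,\qquad |\ddot\gamma|\leqslant K .
\]
We fix $t_0$ so small that each path in $\mathcal K$ whose slope is at most
$L+1$ in modulus at one point is the graph of a function $y_\gamma$ with
$|y_\gamma'|\leqslant L+2$. Then $|y_\gamma''|\leqslant C$. Let $\pi_\eps$ be
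the image of $f_\eps\mathbf 1_{\{x\in B_{2R},\,\En_\eps\leqslant\eps\}}$ under
the map that assigns to $(x,v)$ its trajectory. Along a subsequence,
$\pi_\eps\rightharpoonup\pi$ on $\mathcal K$.

By Lemma \ref{lchar}, the distribution of $\gamma(t)$ under $\pi_\eps$ is at
most $\rho_\eps$. In $B_R$ it equals the density of the particles with
$\En_\eps\leqslant\eps$. Hence the distribution of $\gamma(t)$ under $\pi$
equals $\rho$ in $B_R$. Integrating in $t$, we see that a set of paths of
positive $\pi$-measure meets $\Lambda$ in sets of positive length.

B) \textit{A common point of contact.} By the Lebesgue density theorem and
Fubini's theorem, there is a point of $\Lambda$ at which $l$ is differentiable
and which is a density point of $\gamma\cap\Lambda$ in $\Lambda$ for all
$\gamma$ in a set $\mathcal B$ with $m:=\pi(\mathcal B)>0$. We take this point
as the origin. The paths of $\mathcal B$ are tangent to $\Lambda$ there, so
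they are graphs over neighbourhoods of $0$.

Fix $\gamma_0\in\mathcal B$. For $\gamma\in\mathcal B$, the function
$z=y_\gamma-y_{\gamma_0}$ vanishes on a set of density one at $0$. Hence so
does $z'$. Since $z'$ is Lipschitz and $z(0)=0$, we get
$\|z\|_{C^1[-r,r]}=o(r)$.

Let $\kappa\in(0,1)$. Let $\mathcal U$ be the set of paths in $\mathcal K$
that are graphs over a neighbourhood of $[-r,r]$ and satisfy
$\|y_\gamma-y_{\gamma_0}\|_{C^1[-r,r]}<\kappa r$. For small $r$ this set is
open in $\mathcal K$, and $\pi(\mathcal U)\geqslant m/2$ by Fatou's lemma. We
fix such an $r$ and put $m_\eps=\pi_\eps(\mathcal U)$. Then
$\liminf m_\eps\geqslant m/2$.

C) \textit{Counting the charge.} Let $G$ be the closed region over $[-r,r]$
between two trajectories $\gamma_1,\gamma_2\in\mathcal U$. The speeds are at
most $2$, so
\[
\rho_\eps(G)\geqslant\frac1{4t_0}\int_{-r}^r\pi_\eps\{\gamma\in\mathcal U:\
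y_\gamma(s)\mbox{ lies between }y_{\gamma_1}(s),\,y_{\gamma_2}(s)\}\,ds .
\]
We integrate over $\gamma_1,\gamma_2\in\mathcal U$ with respect to $\pi_\eps$.
Of any three numbers, one lies between the other two. By symmetry and Lemma
\ref{lgb},
\[
\frac{r\,m_\eps^3}{6t_0}\leqslant Cm_\eps^2(\kappa r+\eps).
\]
As $\eps\to0$ we obtain $m\leqslant C\kappa$, with $C$ independent of $\kappa$.
This contradicts $m>0$. \qed

By Lemmas \ref{lcomp} and \ref{lcurve}, $\phi$ is locally Lipschitz in
$\Omega_+$ and differentiable $\rho$-a.e.\ there. Let
$\chi\in C^1_c(\Omega_+\times\R^2)$. The functions
$\Phi_\eps=v\cdot\nabla_x\chi+E_\eps\cdot\nabla_v\chi$ are uniformly bounded,
and $\iint\Phi_\eps f_\eps=0$. Let $\Phi$ be the integrand of (\ref{limvl}).
For $f$-a.e.\ $z$ we have $\Phi_\eps(z_\eps)\to\Phi(z)$ whenever $z_\eps\to z$.
Under these conditions, weak convergence of the measures implies convergence of
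the integrals (\cite{Bi}, Theorem 5.5). This proves property 2).

\begin{lemma}\label{lanode}
The measure $f$ has property 4).
\end{lemma}

\proof Consider a trajectory through a point with $d_1<h_0$ and $|v|<3$, where
$h_0$ is small, and put $p=v\cdot\nabla d_1$. Its speed is bounded, by
conservation of energy. By (\ref{anodeE}), $\dot p\leqslant C_1d_1^{-5/8}$
while $d_1<h_0$. So $\frac12p^2-\frac83C_1d_1^{3/8}$ does not increase while
$p>0$. Suppose that $p>(6C_1)^{1/2}d_1^{3/16}$ at the given point. Then $p$
stays above a positive constant along the backward trajectory, which therefore
reaches $\Gamma_1$ at an incoming point. By (\ref{repr}) and (\ref{bc1}),
$f_\eps=0$ a.e.\ in the open set
\[
\{0<d_1<h_0,\ \ |v|<3,\ \ v\cdot\nabla d_1>(6C_1)^{1/2}d_1^{3/16}\}.
\]
This set does not depend on $\eps$, so $f$ vanishes in it. Finally, $f$
vanishes for $|v|>\sqrt2$. \qed

It remains to study the cathode. Put $L_h=\{x\in\Omega:d_0<h\}$.

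\begin{lemma}\label{ltrace}
The functions $\sigma_\eps$ converge in $L^2(\Gamma_0)$ to a function $a$ with
$0\leqslant a\leqslant C_0$, and
\begin{equation}\label{nolayer}
\lim_{h\to0}\limsup_{\eps\to0}\rho_\eps(L_h)=0 .
\end{equation}
\end{lemma}

\proof Fix a small $h$; the constants below do not depend on it. Let $H$ be
harmonic in $L_{2h}$ and equal to $\phi_\eps$ on $\partial L_{2h}$. Put
\[
u=H-\phi_\eps,\qquad \sigma_H=\partial_\nu H|_{\Gamma_0},\qquad
Q=\frac1h\int_{L_{2h}}d_0\,\rho_\eps\,dx\leqslant C .
\]
By (\ref{barrier}) and the maximum principle, $0\leqslant u\leqslant Cd_0$ and
$|H|\leqslant Ch$. Hence $|\nabla H|\leqslant C$ in $L_h$. Moreover,
\[
\int_{L_{2h}}|\nabla u|^2dx=\int_{L_{2h}}u\rho_\eps\,dx\leqslant ChQ,\qquad
\tau_\eps(L_h)\leqslant Ch(Q+\beta).
\]
Take $X=(1-d_0/h)_+\nabla d_0$ in (\ref{mom}). The same identity holds for $H$,
with $\Pi=0$ and $P=0$. Subtracting the two identities and using (\ref{P}), we
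get
\[
\int_{\Gamma_0}(\sigma_H^2-\sigma_\eps^2)\,ds\leqslant
\frac Ch\int_{L_h}\big(|\nabla u|+|\nabla u|^2+\tau_\eps\big)dx+C\beta
\leqslant C(\sqrt Q+\beta).
\]
Since $-C\sqrt\beta\leqslant\sigma_\eps\leqslant\sigma_H\leqslant C$, we have
$(\sigma_H-\sigma_\eps)^2\leqslant\sigma_H^2-\sigma_\eps^2+C\sqrt\beta$. Also
$\limsup_{\eps\to0}Q\leqslant2\rho(\{0<d_0\leqslant2h\})$, and this tends to
zero with $h$. Thus
\begin{equation}\label{sigH}
\lim_{h\to0}\limsup_{\eps\to0}\|\sigma_H-\sigma_\eps\|_{L^2(\Gamma_0)}=0 .
\end{equation}
For fixed $h$, the functions $\sigma_H$ converge uniformly as $\eps\to0$,
because the $\phi_\eps$ do. So $\sigma_\eps$ is a Cauchy sequence in
$L^2(\Gamma_0)$. The bounds on $a$ come from Lemma \ref{lbasic}.

Let $\omega$ be harmonic in $L_{2h}$, equal to $1$ on $\Gamma_0$ and to $0$ on
$\{d_0=2h\}$. For small $h$ the function $(1-d_0/2h)^2$ is subharmonic in
$L_{2h}$, so $\omega\geqslant1/4$ in $L_h$. By Green's formula,
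\[
\tfrac14\rho_\eps(L_h)\leqslant\int_{L_{2h}}\omega\rho_\eps\,dx
=\int_{\Gamma_0}(\sigma_H-\sigma_\eps)\,ds ,
\]
and (\ref{nolayer}) follows from (\ref{sigH}). \qed

Thus no charge accumulates on $\Gamma_0$. We can pass to the limit in Green's
formula for $\phi_\eps$, which gives (\ref{normal}). For $\zeta\geqslant0$
vanishing near $\Gamma_1$, (\ref{green}) gives
$-\int j_\eps\cdot\nabla\zeta\,dx\leqslant\lambda_\eps\int_{\Gamma_0}\zeta j_0\,ds$,
and (\ref{cl1}) follows.

To prove (\ref{cl2}) and (\ref{cl3}) we have to follow individual electrons
through the boundary layer. This requires pointwise control of the field. For
$x_0\in\Gamma_0$ define the cone
\[
\mathcal C(x_0)=\{x:\ (x-x_0)\cdot\nu(x_0)\geqslant\tfrac12|x-x_0|\}.
\]

\begin{lemma}\label{lcone}
For each $\kappa\in(0,1)$ there are $\eta,r_0>0$, independent of $\eps$, with
the following property. Let $x_0\in\Gamma_0$, $a_0\in[\kappa,C_0]$ and
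$x\in\Omega$, with $r=|x-x_0|\leqslant r_0$ and
\begin{equation}\label{good}
\rho_\eps(B_{2r}(x_0))+\int_{\Gamma_0\cap B_{2r}(x_0)}|\sigma_\eps-a_0|\,ds
\leqslant\eta r .
\end{equation}
If $x\in\mathcal C(x_0)$ or $r\leqslant1/M$, then
$|E_\eps(x)-a_0\nu(x_0)|\leqslant\kappa/10$.
\end{lemma}

\proof Otherwise there is a sequence of counterexamples with $\eta_n\to0$,
$r_n\to0$ and $a_{0,n}\to a_*\geqslant\kappa$. For each $n$ choose coordinates
in which $x_0=0$ and $\nu(x_0)=(0,1)$. Extend $\phi_{\eps_n}$ by zero across
$\Gamma_0$, and for $y\in B_2(0)$ put
\[
\tilde\phi_n(y)=r_n^{-1}\phi_{\eps_n}(r_ny),\qquad
\tilde\rho_n(y)=r_n\rho_{\eps_n}(r_ny),\qquad
\tilde\Pi_n(y)=\Pi_{\eps_n}(r_ny).
\]
By (\ref{barrier}), these are $K$-triples in the rescaled domains, with $K$
independent of $n$. The rescaled cathodes converge smoothly to $\{y_2=0\}$. By
(\ref{good}), $\Delta\tilde\phi_n$ tends to $a_*$ times the length measure on
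this line. Let $\tilde\phi$ be a weak-$*$ limit of $\tilde\phi_n$. Then
$\tilde\phi-a_*(y_2)_+$ is harmonic in $B_2$ and vanishes for $y_2<0$. Hence
$\tilde\phi=a_*(y_2)_+$.

We may assume that the unit vectors $y_n=x_n/r_n$ converge to some $y_*$, and
that the same alternative holds for all $n$. In the case of the cone, Lemma
\ref{lcomp} in $B_{1/4}(y_*)$ gives $\nabla\tilde\phi_n(y_n)\to(0,a_*)$. In the
other case $0\leqslant\tilde\rho_n\leqslant1$ by (\ref{rhoM}). Then
$\tilde\phi_n$ is bounded in $C^{1,1/2}$ up to the boundary inside $B_{3/2}$,
and the same convergence holds. In both cases we have a contradiction. \qed

\begin{lemma}\label{lescape}
If $\lambda<\infty$, then (\ref{cl2}) holds. If $\lambda=\infty$, then
(\ref{cl3}) holds.
\end{lemma}

\proof A) \textit{Good points of the cathode.} Fix $\kappa\in(0,1)$ and take
$\eta,r_0$ from Lemma \ref{lcone}. By the theorems of Lebesgue and Egorov, for
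small $R\leqslant r_0$ we have
\[
\int_{\Gamma_0\cap B_{2r}(x_0)}|a-a(x_0)|\,ds\leqslant\eta r/2
\qquad\mbox{for all }r\leqslant R,
\]
except for $x_0$ in a set of length at most $\kappa/2$. Put
$\mu_\eps=\rho_\eps\mathbf 1_{L_{2R}}+|\sigma_\eps-a|\,ds|_{\Gamma_0}$. By the
Vitali covering lemma, the points $x_0\in\Gamma_0$ such that
$\mu_\eps(B_{2r}(x_0))>\eta r/2$ for some $r\leqslant R$ form a set of length
at most $C\mu_\eps(\R^2)/\eta$. By Lemma \ref{ltrace}, we can fix $R$ so that
this length is at most $\kappa/2$ for all small $\eps$. We obtain sets
$G_\eps\subset\{a>\kappa\}$ with $|\{a>\kappa\}\setminus G_\eps|\leqslant\kappa$,
such that (\ref{good}) holds with $a_0=a(x_0)$ for all $x_0\in G_\eps$ and
$r\leqslant R$. We also take $R$ so small that each $x\in\mathcal C(x_0)$ with
$0<|x-x_0|\leqslant R$ lies in $\Omega$ and has $d_0(x)\geqslant|x-x_0|/4$.

B) \textit{Escape from the cathode.} Consider a trajectory $x(t)$ that starts
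at $x_0\in G_\eps$ with an incoming velocity $v$, $|v|\leqslant\eps/\kappa$.
While it stays in the region covered by Lemma \ref{lcone},
\[
x(t)-x_0=tv+\frac{a_0t^2}2\big(\nu(x_0)+\xi(t)\big),\qquad |\xi|\leqslant\frac1{10}.
\]
Put $t_1=20\eps/\kappa^2$. For $t\leqslant t_1$ we have
$|\dot x|\leqslant C_\kappa\eps$ and $|x-x_0|\leqslant C_\kappa\eps^2$. The
latter is less than $1/M$ for small $\eps$, since $\beta\to0$. During this time
\[
\frac{d^2}{dt^2}d_0(x(t))=E_\eps\cdot\nabla d_0+D^2d_0(\dot x,\dot x)\geqslant\frac\kappa2,
\]
so the electron does not return to $\Gamma_0$. For $t\geqslant t_1$ we have
$|tv|\leqslant a_0t^2/20$. Then
$x-x_0=\frac12a_0t^2(\nu(x_0)+\xi')$ with $|\xi'|\leqslant1/5$, and $x(t)$ is
in the interior of $\mathcal C(x_0)$. By continuity, the trajectory stays in
the region of Lemma \ref{lcone} until $|x-x_0|=R$. So for fixed $h<R/4$ and
small $\eps$ it crosses the layer $L_h$, and does so within the distance $4h$
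of $x_0$.

C) \textit{The extracted current.} Let $j_0^\kappa$ be the part of $j_0$ that
comes from $|w|\leqslant1/\kappa$. By (\ref{repr}) and B),
\[
\frac1h\int_{L_h}\int\zeta\,(v\cdot\nabla d_0)_+f_\eps\,dv\,dx\geqslant
\lambda_\eps\Big(\int_{\{a>\kappa\}}\zeta j_0^\kappa\,ds-C_\zeta(\kappa+h)\Big).
\]
As $\eps\to0$, the upper limit of the left side is at most the same integral
with respect to $f$ over $\{d_0\leqslant h\}$, which is finite. If
$\lambda<\infty$, we let $\eps\to0$, then $h\to0$, then $\kappa\to0$, and obtain
(\ref{cl2}). If $\lambda=\infty$, the bracket cannot be positive. Letting
$h\to0$ and $\kappa\to0$, we obtain $\int_{\{a>0\}}\zeta j_0\,ds=0$, which is
(\ref{cl3}). \qed

Finally, suppose that $f=0$. Then $\phi=\phi_0$, and $a>0$ on $\Gamma_0$ by
Hopf's lemma. Since $j_0$ does not vanish a.e., this contradicts Lemma
\ref{lescape}. The proof of Theorem \ref{th1} is complete.

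\section{Appendix}\label{sec6}

Here we deduce Theorem \ref{th2}. Apply Theorem \ref{th1} with
$g=e^{-|w|^2/2}$ and $\lambda_\eps=\eps^{-1/2}$. Then $j_0>0$ and
$\lambda=\infty$. So the limit flow has $a=0$, and $\sigma_\eps\to0$ in
$L^2(\Gamma_0)$.

Let $(x-x_*)\cdot\nu\leqslant0$ on $\Gamma_1$, and take $X=x-x_*$ in
(\ref{mom}). Since $S$ has zero trace, the left side equals
$\int\tau_\eps\,dx\geqslant0$. By (\ref{P}),
\[
\frac12\int_{\Gamma_1}\sigma_\eps^2\,|(x-x_*)\cdot\nu|\,ds\leqslant
\sqrt2\,R_*I_\eps+C\beta+C\|\sigma_\eps\|^2_{L^2(\Gamma_0)} .
\]
We have $\phi_\eps\leqslant\phi_0$, with equality on $\Gamma_1$. Hence
$|\sigma_\eps|\geqslant|\nabla\phi_0|>0$ on $\Gamma_1$. Letting $\eps\to0$, we
obtain (\ref{lower}). The integral in (\ref{lower}) is positive because
$\int_{\Gamma_1}|(x-x_*)\cdot\nu|\,ds$ is twice the area enclosed by the anode.
\qed

\end{document}
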